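\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\opt}[1]{\ensuremath{\text{\sc opt}_{#1}}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Between Dynamic and Oblivious Routing:\\ How Many Templates Are Needed?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In robust network design one reserves capacity, at minimum cost, for every
demand matrix in a polytope. Goyal, Olver and Shepherd proved that routing by
one fixed template can cost $\Omega(\log n)$ times as much as dynamic routing,
even in the single-sink hose model, and asked about schemes between these
extremes. We allow $K$ templates, one of which is selected after the demand is
known. Our main result is that the worst-case gap to dynamic routing is then
$\Theta(\log(2+n/\log 2K))$, both for asymmetric hose models and for arbitrary
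single-sink polytopes. Thus the logarithmic gap survives
$\exp(n^{1-\epsilon})$ templates, and a constant gap requires $2^{\Theta(n)}$
of them. For one template we determine the asymmetric hose gap to within four
percent: for large $n$ it lies between $0.961\ln n$ and $(1+o(1))\ln n$.
Finally, we show that the gap between multipath and single-path templates is
$\Theta(\log n)$, already for a single sink, which answers a second question of
the same authors.
\end{abstract}

\section{Introduction}

A network must usually be provisioned before its traffic is known. In the
polyhedral model of this problem~\cite{BK}, we are given a connected undirected
graph with $n$ nodes, edge costs $c(e)>0$, and a polytope $\Po$ of symmetric
nonnegative demand matrices. We seek a reservation $u$ of edge capacities,
minimizing $\cost(u)=\sum_e c(e)u(e)$, within which every $D\in\Po$ can be
routed.

The optimum depends on how freely the routing may react to $D$. Under
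\emph{dynamic} routing (FR), each demand receives its own fractional
multicommodity flow. Under \emph{oblivious} routing, all demands share one
\emph{template} $f$. This assigns to each pair $i,j$ a probability distribution
on $i$--$j$ paths. If $f_{ij}(e)$ is the probability of using $e$, then $D$
puts load $\sum_{\{i,j\}}D_{ij}f_{ij}(e)$ on $e$. We write MPR (multipath
routing) for general templates, and SPR (single-path routing) for templates
with one path per pair. A natural compromise is to store several templates.

\begin{definition}
A reservation $u$ is \emph{$K$-feasible} if there are $K$ multipath templates
such that, for every $D\in\Po$, at least one of them routes $D$ within $u$. The
infimum cost of such a reservation is denoted by $\opt{K}$.
\end{definition}

The rule that selects the template is unrestricted. Equivalently, a controller
sees the entire demand and broadcasts $\log_2K$ bits of advice. With the
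evident notation for the other optima,
\[
 \opt{FR}\le\opt{K}\le\opt{1}=\opt{MPR}\le\opt{SPR}.
\]
Gupta observed that tree embeddings~\cite{FRT} give
$\opt{SPR}=O(\log n)\opt{FR}$ (see~\cite{GOS}). The main theorem of Goyal,
Olver and Shepherd~\cite{GOS} is a matching lower bound: there are instances
with $\opt{MPR}=\Omega(\log n)\opt{FR}$.

We consider two classes of polytopes. In a \emph{single-sink} polytope every
demand involves a fixed node $r$, and we write $D_v$ and $f_v$ for $D_{vr}$ and
$f_{vr}$. An \emph{asymmetric hose} polytope is specified by disjoint nonempty
sets $V^+,V^-$ of sources and sinks, and marginals $b_v$ that are positive on
these sets and zero elsewhere. It consists of all demands between $V^+$ and
$V^-$ with $\sum_jD_{ij}\le b_i$ for every $i$. The instance of~\cite{GOS}
belongs to both classes.

\paragraph{Our Results.}
Throughout, put
\[ t=\frac{n}{1+\ln K}. \]
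We prove that in each of the two classes the worst-case value of
$\opt{K}/\opt{FR}$ is
\[ \Theta(\log(2+t)) \qquad\text{for all $n$ and $K$} \]
(Theorems~\ref{thm:lower} and~\ref{thm:upper}). The case $K=1$ is the theorem
of~\cite{GOS}. That paper asks whether some practical scheme between oblivious
and dynamic routing can do substantially better than oblivious routing. For
switching among templates, the worst-case answer is no: even
$\exp(n^{1-\epsilon})$ templates gain only a constant factor.

The lower bound has an explicit constant. It is $(\frac23-o(1))\log_2t$ as
$t\to\infty$, and it holds in the single-sink hose model. We also show that
every asymmetric hose instance has $\opt{SPR}\le(1+o(1))\ln n\cdot\opt{FR}$
(Theorem~\ref{thm:constant}). The worst-case gap to dynamic routing in this
model therefore lies between
\[ \Bigl(\frac{2}{3\ln2}-o(1)\Bigr)\ln n \quad\text{and}\quad (1+o(1))\ln n,
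   \qquad \frac{2}{3\ln 2}=0.9617\ldots \]
This holds for SPR, for MPR, and for $K$ templates whenever $\ln K=n^{o(1)}$.

\paragraph{Discussion.}
Routing with more than one template was proposed by Ben-Ameur~\cite{BA} and
Scutell\`a~\cite{Scu}, and is a form of finite adaptability~\cite{BC}. The
closest lower bound we know of is that of El Housni and Goyal~\cite{EG}. For
two-stage linear programs with uncertain constraints, they show that
polynomially many static pieces may do little better than one. Their instances
are not network design instances. For $K=1$, Al-Najjar, Ben-Ameur and
Leguay~\cite{ABL} give a second proof of the $\Omega(\log n)$ gap. As for
constants, the recent localization theorem for electrical flows~\cite{GNS} (see
also~\cite[Lemma~3]{GHRS}) implies $\opt{MPR}\le2\ln n\cdot\opt{FR}$ for every
polytope: route electrically with conductances $u(e)/c(e)$, where $u$ is an
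optimal dynamic reservation. For hose models, Theorem~\ref{thm:constant} halves
this constant and uses single paths.

Our gap instance is that of~\cite{GOS}, an expander with a sink joined to every
node, with different parameters. That construction in turn builds
on~\cite{CSOS}. The analysis in~\cite{GOS} maximizes the load of each edge
separately over $\Po$. With several templates this is no longer valid, because
different demands may select different templates. We instead build one demand
that defeats all $K$ templates at once.

\paragraph{Relation to congestion lower bounds.}
Regard an optimal dynamic reservation in our instance as fixed capacities.
Theorem~\ref{thm:lower} then says that for any $K$ templates, some routable
single-sink demand has congestion $\Omega(\log t)$ under all of them. Lower
bounds for semi-oblivious routing~\cite{HKL} concern a different restriction.
There the paths are few and their rates are chosen freely, whereas our
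templates may use any number of paths.

\paragraph{Gaps for single-path routing.}
The ratio $\opt{SPR}/\opt{MPR}$ was left undetermined in~\cite{GOS}. The lower
bound given there, and quoted in~\cite{ABL}, is $\Omega(\log^{1/4-\epsilon}n)$
under a complexity assumption. Whether the ratio can be superconstant for a
single sink was posed as an open question. Section~\ref{sec:spr} gives
single-sink series-parallel instances on which it is $\Omega(\log n)$.

\section{A gap example for many templates}

We write $\delta(S)$ for the set of edges with exactly one end in $S$, and
$u(F)=\sum_{e\in F}u(e)$, and similarly for weights on nodes. By the max-flow
min-cut theorem, a single-sink demand $D$ is routable within $u$ exactly when
$u(\delta(S))\ge D(S)$ for all $S\not\ni r$.

\subsection{The instance}

We use the small-set expansion of random cubic
graphs~\cite[Theorem~4.16]{HLW}. For every $\eta\in(0,1)$ there is
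$\beta\in(0,1)$ such that, for every sufficiently large even $N$, some
$3$-regular graph $G=(V,E)$ on $N$ nodes satisfies
\begin{equation}\label{eq:expansion}
 |\delta_G(S)|\ge(1-\eta)|S|\qquad\text{whenever }|S|\le\beta N .
\end{equation}
Fix $\eta$ and $\beta$, and assume that $t$, and hence $n$, is large. Let $N$
be the even member of $\{n-1,n-2\}$, and let $R$ be the largest integer with
\begin{equation}\label{eq:R}
 2^{R+4}R^5\le\beta^2t .
\end{equation}
Thus $R=(1-o(1))\log_2t$ as $t\to\infty$.

Add to $G$ a sink $r$ and a \emph{port} edge $vr$ for each $v\in V$. (If
$N=n-2$, also attach a pendant non-terminal node to $r$; it plays no further
role.) Edges of $G$ cost $1$, and ports cost $R$. Put $p=\beta/(2R^2)$. The
marginals are $b_v=1$ for $v\in V$, and $b_r=2pN$.

\begin{theorem}\label{thm:lower}
For every $\epsilon>0$ there is $t_0$ such that, for all $n$ and $K$ with
$t\ge t_0$, some single-sink hose instance on $n$ nodes satisfies
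\[ \opt{K}\ge\Bigl(\frac23-\epsilon\Bigr)\log_2t\cdot\opt{FR}. \]
\end{theorem}

The next two subsections show that the instance above has
\[ \opt{FR}\le\Bigl(\frac{3}{2(1-\eta)}+\frac1R\Bigr)N
   \qquad\text{and}\qquad \opt{K}\ge(R-1)N. \]
The theorem follows by taking first $\eta$ small and then $t_0$ large.

\subsection{A cheap reservation for dynamic routing}

Reserve $1/(1-\eta)$ on each of the $3N/2$ edges of $G$, and $1/R^2$ on each
port. This has the stated cost. Let $S\subseteq V$. If $|S|\le\beta N$, the
edges of $G$ leaving $S$ have capacity at least $|S|$
by~\eqref{eq:expansion}. Otherwise the ports leaving $S$ have capacity at least
$\beta N/R^2=b_r$. Every hose demand has $D(S)\le\min\{|S|,b_r\}$, so the
reservation is feasible.

\subsection{Hitting all templates: an $\Omega(\log t)$ gap}

The idea is that a template on a cheap network has many edges that nearby
terminals can overload on their own. A small random set of edges contains such
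an edge for every template.

For an edge $e$, which may be a port, let $Z(e)$ be the set of nodes of $V$
whose distance in $G$ from some end of $e$ in $V$ is at most $R-1$. Since $G$
is cubic, $|Z(e)|\le2^{R+1}$. For a template $f$, define the \emph{local load}
\[ L_f(e)=\sum_{v\in Z(e)}f_v(e). \]

\begin{lemma}\label{lem:local}
Every template satisfies $\sum_ec(e)L_f(e)\ge RN$.
\end{lemma}
\begin{proof}
Consider a path from $v\in V$ to $r$. If it begins with at least $R$ edges of
$G$, then $v\in Z(e)$ for each of the first $R$. Otherwise its port $e$ has
$v\in Z(e)$, and costs $R$. In either case the edges $e$ of the path with
$v\in Z(e)$ cost at least $R$ in total. Average over the paths of $f_v$ and sum
over $v$. \qed
\end{proof}

\begin{proposition}
Every $K$-feasible reservation costs more than $(R-1)N$.
\end{proposition}
\begin{proof}
Suppose that $u$ is $K$-feasible and $\cost(u)\le(R-1)N$. Call one of its $K$
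templates \emph{useful} if it routes the uniform demand $D_v=p$ within $u$.
This demand lies in $\Po$, so a useful template exists and $\cost(u)>0$.

A useful template $f$ has $L_f(e)\le u(e)/p$ for every $e$. Let
$X_f=\{e:L_f(e)>u(e)\}$. By Lemma~\ref{lem:local},
\[ RN\le\cost(u)+\frac1p\sum_{e\in X_f}c(e)u(e), \]
and therefore
\[ \sum_{e\in X_f}c(e)u(e)\ge pN\ge\frac pR\cost(u). \]

Draw $q=\lfloor(R/p)\ln K\rfloor+1$ edges independently, each equal to $e$ with
probability $c(e)u(e)/\cost(u)$. This distribution does not depend on $f$. The
probability that the sample misses $X_f$ is at most $\exp(-qp/R)<1/K$. Hence
some sample $e_1,\dots,e_q$ meets $X_f$ for every useful $f$.

Let $W=\bigcup_iZ(e_i)$. Using $R/p^2=4R^5/\beta^2$, inequality~\eqref{eq:R},
and $N\ge n/2$, we obtain
\[ |W|\le\frac Rp(1+\ln K)\,2^{R+1}
      =p\cdot\frac{2^{R+3}R^5}{\beta^2}\cdot\frac nt\le\frac{pn}2\le pN. \]
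Set $D_v=1$ for $v\in W$, and $D_v=p$ for $v\in V\setminus W$. The total demand
is at most $2pN=b_r$, so $D\in\Po$. A template that is not useful cannot route
$D$, because $D$ dominates the uniform demand. A useful template $f$ puts load
at least $L_f(e_i)>u(e_i)$ on some $e_i\in X_f$. So no template routes $D$, a
contradiction. \qed
\end{proof}

This completes the proof of Theorem~\ref{thm:lower}.

\section{Upper bounds for the gaps}

Now $G=(V,E)$ is an arbitrary network on $n$ nodes, $d$ is the shortest-path
metric of $c$, and $u$ is an optimal dynamic reservation. Closed and open balls
are written $B(v,R)$ and $B^\circ(v,R)$. We allow templates to use walks, since
shortcutting a walk to a path increases no load.

\begin{theorem}\label{thm:upper}
If $\Po$ is a single-sink polytope or an asymmetric hose polytope, then
$\opt{K}=O(\log(2+t))\,\opt{FR}$ for every $K\ge1$.
\end{theorem}

\begin{theorem}\label{thm:constant}
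If $\Po$ is an asymmetric hose polytope and $n\ge3$, then
\[ \opt{SPR}\le\bigl(\ln n+O((\ln n)^{3/4})\bigr)\opt{FR}. \]
\end{theorem}

Since $\opt{K}\ge\opt{FR}$ always, Theorems~\ref{thm:lower}
and~\ref{thm:upper} together give the order $\Theta(\log(2+t))$ claimed in the
introduction.

\subsection{Cut conditions}

Both proofs use the following standard inequality.

\begin{lemma}\label{lem:coarea}
Let $y$ be a reservation, $m,g:V\to\mathbb R_{\ge0}$, and $\lambda>0$. If
$m(S)\le\lambda\,y(\delta(S))$ for every $S\subseteq\supp g$, then
\[ \sum_v m(v)g(v)\le\lambda\sum_{vv'\in E}y(vv')\,|g(v)-g(v')|. \]
\end{lemma}
\begin{proof}
Apply the hypothesis to $S=\{v:g(v)>\tau\}$ and integrate over $\tau>0$. \qed
\end{proof}

For an asymmetric hose polytope, let $k=\min\{b(V^+),b(V^-)\}$. This is the
largest possible total demand, and $b(V)\ge2k$.

\begin{lemma}\label{lem:hose}
For an asymmetric hose polytope, the following hold.
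\begin{enumerate}
\item[(a)] $u(\delta(S))\ge b(S)$ whenever $b(S)\le k$.
\item[(b)] There are a node $r$ and a reservation $u'$ with
$\cost(u')\le5\cost(u)$ such that $u'(\delta(S))\ge\min\{b(S),k\}$ for all
$S\not\ni r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The largest demand across $\delta(S)$ is
\[ \min\{b(V^+\cap S),b(V^-\setminus S)\}
  +\min\{b(V^-\cap S),b(V^+\setminus S)\}, \]
which equals $\min\{b(S),b(V\setminus S),k\}$. Thus
$u(\delta(S))\ge\min\{b(S),k\}$ whenever $b(S)\le b(V)/2$. This proves (a).

In what follows, random nodes are drawn independently with probabilities
proportional to $b$. The demand $D_{ij}=kb_ib_j/(b(V^+)b(V^-))$, for $i\in V^+$
and $j\in V^-$, belongs to $\Po$. So a random source and a random sink have
expected distance at most $\cost(u)/k$. By the triangle inequality, two random
sinks have expected distance at most $2\cost(u)/k$. Hence some sink $r$
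satisfies $\sum_vb_vd(v,r)/b(V)\le2\cost(u)/k$.

Form $u'$ from $u$ by adding $2kb_v/b(V)$ along a shortest $v$--$r$ path, for
every $v$. The added capacity costs at most $4\cost(u)$. It contributes at
least $k$ to $\delta(S)$ if $r\notin S$ and $b(S)>b(V)/2$. The other sets are
already covered by $u$. \qed
\end{proof}

\subsection{Routing to a core: an $O(\log(2+t))$ bound for $K$ templates}

We route obliviously to a core of $O(\log 2K)$ nodes, and use the templates to
imitate dynamic routing from there. The first stage is the random hierarchy
of~\cite{CKR,FRT}, stopped around each node once its ball contains $s$ nodes.
The resulting structure resembles M\k{a}dry's $j$-trees~\cite{Mad}. What
matters here is that the loss is $O(\log s)$, independently of $n$. For a walk
$W$, let $W(e)$ be the number of times it traverses $e$.

\begin{lemma}\label{lem:core}
Let $r\in V$, and let $s\ge2$ be an integer. There are a set $C\ni r$ with
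$|C|\le1+n/s$, and random walks $W_v$ from each node $v$ to a node
$\pi(v)\in C$, such that $W_r$ is empty and, for all $v,v'$, both
\[ \Delta(v,v')=\sum_ec(e)\,|W_v(e)-W_{v'}(e)|
   \qquad\text{and}\qquad d(\pi(v),\pi(v')) \]
have expectation $O(\log s)\,d(v,v')$.
\end{lemma}
\begin{proof}
Let $\rho(v)$ be the least radius at which the closed ball about $v$ contains
$r$ or has at least $s$ nodes. Then $\rho$ is $1$-Lipschitz, it vanishes only
at $r$, and $|B^\circ(v,\rho(v))|<s$.

Scan the nodes with $\rho(v)<d(v,r)$ in nondecreasing order of $\rho$. Select
$v$ if $B(v,\rho(v))$ is disjoint from the balls of the nodes already selected.
These balls have at least $s$ nodes each, so at most $n/s$ nodes are selected.
Let $C$ consist of them and $r$. Then $d(v,C)\le2\rho(v)$ for every $v$.

Choose a uniformly random order of $V$ and, independently, a uniform
$\xi\in[0,1)$. Put $R_j=2^{j+\xi}$ for $j\in\mathbb Z$. For every interval
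$I\subseteq[0,\infty)$,
\begin{equation}\label{eq:grid}
 \E\sum_{j:R_j\in I}R_j=|I|/\ln2 .
\end{equation}
Let $z_j(v)$ be the first node of $B(v,R_j)$ in the order if $R_j<\rho(v)$, and
let $z_j(v)=\bot$ otherwise. For $v\ne r$, we have $z_j(v)=v$ for all small $j$
and $z_j(v)=\bot$ for all large $j$.

Fix a shortest path between each pair of nodes, and a nearest node of $C$ for
each node. The walk $W_v$ is a concatenation of segments indexed by $j$. If
$z_j(v)$ and $z_{j+1}(v)$ are both nodes, segment $j$ joins them. If only
$z_j(v)$ is a node, segment $j$ joins it to its nearest node of $C$. Otherwise
segment $j$ is empty. In the first case the segment costs at most $3R_j$. In
the second it costs at most $R_j+2\rho(v)\le5R_j$, because
$\rho(v)\le R_{j+1}$. Segment $j$ is determined by the pair
$(z_j(v),z_{j+1}(v))$, so
\[ \Delta(v,v')\le\sum_{j:\,z_j(v)\ne z_j(v')}(10R_j+10R_{j-1})
   =15\sum_{j:\,z_j(v)\ne z_j(v')}R_j . \]

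We bound the expectation of the last sum. If exactly one of $z_j(v),z_j(v')$ is
$\bot$, then $R_j$ lies between $\rho(v)$ and $\rho(v')$. By~\eqref{eq:grid},
these indices contribute at most $d(v,v')/\ln2$.

Suppose instead that they are distinct nodes. Then $B(v,R_j)\cup B(v',R_j)$ is
contained in $Y=B^\circ(v,\rho(v))\cup B^\circ(v',\rho(v'))$, and its first
node lies in only one of the two balls. List $Y$ as $w_1,w_2,\dots$ by
nondecreasing distance from $\{v,v'\}$. If that first node is $w_i$, then $R_j$
lies between $d(v,w_i)$ and $d(v',w_i)$, and $w_i$ precedes
$w_1,\dots,w_{i-1}$ in the random order. The latter event has probability $1/i$
and is independent of $\xi$. Since $|Y|<2s$, these indices contribute at most
$\sum_{i\le2s}d(v,v')/(i\ln2)$. This proves the bound for $\Delta$.

Finally, add $W_v$, $W_{v'}$ and a shortest $v$--$v'$ path modulo $2$. If
$\pi(v)\ne\pi(v')$, these are the only two nodes of odd degree in the resulting
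edge set, which therefore connects them. Hence
$d(\pi(v),\pi(v'))\le d(v,v')+\Delta(v,v')$. \qed
\end{proof}

The second stage is a covering argument, based on the familiar device of
maximizing the product of the coordinates over a convex set.

\begin{lemma}\label{lem:cover}
Let $y$ be a reservation and $A\subseteq V\setminus\{r\}$. There are at most
$4^{|A|}$ templates such that every demand from $A$ to $r$ that is routable
within $y$ is routed within $2y$ by one of them.
\end{lemma}
\begin{proof}
The routable demands form a compact convex set $Q\subseteq\mathbb R_{\ge0}^A$.
Discard the coordinates that vanish on all of $Q$, giving those nodes arbitrary
paths, and let $m$ coordinates remain. We may assume $m\ge1$. Choose $x\in Q$
maximizing $\prod_wx_w$. Then $x>0$, and differentiating $\sum_w\ln x_w$ in the
direction $D-x$ gives $\sum_wD_w/x_w\le m$ for every $D\in Q$.

The \emph{type} of $D$ is the vector with entries
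$a_w=\lfloor D_w/x_w\rfloor$. These are nonnegative integers with sum at most
$m$, so at most $\binom{2m}m\le4^m$ types occur. The demand
$\hat D_w=(a_w+1)x_w$ depends only on the type and satisfies
$D\le\hat D\le D+x$. It is therefore routable within $2y$. Fix such a routing
and scale each commodity to a unit flow. The resulting template routes every
demand of this type within $2y$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
First let $\Po$ be single-sink. Put
$s=\lfloor n/(1+\lfloor\log_4K\rfloor)\rfloor+2$. Then $s\le3t+2$, and the core
of Lemma~\ref{lem:core} has $|C|-1\le\lfloor\log_4K\rfloor$. Define
\[ u_1(e)=\sum_{vv'\in E}u(vv')\,|W_v(e)-W_{v'}(e)|. \]
Define $u_2$ by placing $u(vv')$ along a shortest $\pi(v)$--$\pi(v')$ path, for
each $vv'\in E$. By Lemma~\ref{lem:core}, we can fix an outcome with
$\cost(u_1+2u_2)=O(\log s)\cost(u)$.

Let $D\in\Po$. Apply Lemma~\ref{lem:coarea} with $m=D$ and $g(v)=W_v(e)$,
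noting that $g(r)=0$. This gives $\sum_vD_vW_v(e)\le u_1(e)$, so the walks
carry $D$ to the core within $u_1$.

The demand that arrives at the core is routable to $r$ within $u_2$. Indeed,
take a routing of $D$ within $u$ and replace each edge $vv'$ by the chosen
$\pi(v)$--$\pi(v')$ path. By Lemma~\ref{lem:cover}, one of at most
$4^{|C|-1}\le K$ fixed templates routes this demand within $2u_2$. Prefixing
the walks $W_v$ to these templates shows that $u_1+2u_2$ is $K$-feasible.

Now let $\Po$ be an asymmetric hose polytope, and take $r$ and $u'$ from
Lemma~\ref{lem:hose}. Consider the single-sink polytope
\[ \Po'=\Bigl\{D':0\le D'_v\le b_v\ (v\ne r),\ \sum_{v\ne r}D'_v\le2k\Bigr\}. \]
The reservation $2u'$ supports $\Po'$ dynamically. By the first part, $\Po'$
has a $K$-feasible reservation of cost $O(\log(2+t))\cost(u)$. Turn each of its
templates into a template for $\Po$ by routing every pair through $r$. The load
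of $D\in\Po$ is then at most the load of the vector $D'_v=\sum_wD_{vw}$, which
lies in $\Po'$. So the same reservation is $K$-feasible for $\Po$. \qed
\end{proof}

\subsection{Sharing a radius: a $(1+o(1))\ln n$ bound for hose models}

Take $k$, $r$ and $u'$ as in Lemma~\ref{lem:hose}. For $\lambda>0$, define
\[ \rho_\lambda(v)=\min\{R\ge0:\ r\in B(v,R)\text{ or }b(B(v,R))\ge\lambda k\}. \]
This function is $1$-Lipschitz in $v$ and nondecreasing in $\lambda$. The ball
$B^\circ(v,\rho_\lambda(v))$ omits $r$ and has weight less than $\lambda k$.
The main step is to show that $\sum_vb_v\rho_\lambda(v)$ is at most about
$\ln n\cdot\cost(u)$, even when $\lambda$ grows slowly with $n$.

We divide the radius of each node among nearby centres by the following rule.
For $x\in\mathbb R_{\ge0}^n$, let
\[ \Psi_i(x)=\int_0^{x_i}\frac{d\tau}{|\{j:x_j>\tau\}|}. \]
Clearly $\Psi_i(x)\ge0$, with equality if $x_i=0$, and
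$\sum_i\Psi_i(x)=\max_ix_i$. This map is the Shapley value of the airport
game~\cite{LO}. It is closely related to the rounding of~\cite{CKR} and to the
piecewise linear soft-max of~\cite{EMMZ}, for which an $O(\log n)$ Lipschitz
bound is known. We need leading constant $1$.

\begin{lemma}\label{lem:shapley}
$\|\Psi(x)-\Psi(x')\|_1\le(\ln n+2)\,\|x-x'\|_\infty$.
\end{lemma}
\begin{proof}
By subdividing the segment from $x$ to $x'$ and relabelling coordinates, we may
assume that both vectors are nonincreasing. Then
$\Psi_i(x)=\sum_{j\ge i}(x_j-x_{j+1})/j$, where $x_{n+1}=0$, and likewise for
$x'$. Put $z=x-x'$ and $y=\Psi(x)-\Psi(x')$, with $z_{n+1}=y_{n+1}=0$. We have
$z_i-z_{i+1}=i(y_i-y_{i+1})$, and summing gives $z_i=iy_i+\sum_{j>i}y_j$.
Consequently
\[ \|z\|_\infty\|y\|_1\ge\sum_iz_iy_i
   =\sum_i(i-\tfrac12)y_i^2+\tfrac12\Bigl(\sum_iy_i\Bigr)^2
   \ge\frac{\|y\|_1^2}{\sum_i(i-\frac12)^{-1}}, \]
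where the last step uses Cauchy--Schwarz. By convexity,
$\sum_{i=1}^n(i-\frac12)^{-1}\le2+\int_1^nd\tau/\tau=2+\ln n$. \qed
\end{proof}

\begin{lemma}\label{lem:radius}
For $\lambda\ge1$ and $0<\eta\le1$,
\[ \sum_vb_v\rho_\lambda(v)\le e^\eta\bigl(\ln n+24\lambda^2/\eta\bigr)\cost(u). \]
\end{lemma}
\begin{proof}
Write $\rho=\rho_\lambda$, and choose $\xi$ uniformly from $[0,1)$. Let
$\theta(v)$ be $\rho(v)$ rounded down to the grid
$\{e^{\eta(j+\xi)}:j\in\mathbb Z\}$, with $\theta(v)=0$ if $\rho(v)=0$. Thus
$\rho(v)\le e^\eta\theta(v)$.

Put $J(v,v')=\max\{\theta(v),\theta(v')\}$ if $\theta(v)\ne\theta(v')$, and
$J(v,v')=0$ otherwise. A nonzero $J(v,v')$ is a grid point between $\rho(v)$
and $\rho(v')$. The calculation behind~\eqref{eq:grid} therefore gives
\begin{equation}\label{eq:jump}
 \E J(v,v')\le d(v,v')/\eta .
\end{equation}

Group the nodes with $\theta>0$ into \emph{classes} according to the value of
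$\theta$. For $v$ in a class $U$, let $\sigma(v)$ be the smaller of $\theta(v)$
and the least $R$ with $b(B(v,R)\cap U)\ge k$ (infinite if there is none). Set
$\sigma(v)=0$ when $\theta(v)=0$. We bound $\sigma$ and $\theta-\sigma$
separately. If $v$ and $w$ belong to the same class, put
\[ x_w(v)=(\sigma(w)-d(v,w))_+,\qquad
   h_w(v)=\frac{b_w}k\,(\theta(v)-d(v,w))_+ . \]
For all other pairs put $x_w(v)=h_w(v)=0$. Let $g_w(v)=\Psi_w(x(v))$, where
$x(v)=(x_w(v))_{w\in V}$.

\smallskip\noindent\emph{The bound for $\sigma$.}
The support of $g_w$ lies in the class of $w$ and in $B^\circ(w,\sigma(w))$, so
it has weight less than $k$. Moreover,
\[ \sigma(v)\le\sum_wg_w(v)=\max_wx_w(v)\le\theta(v). \]
If $v,v'$ are in one class, then $\|x(v)-x(v')\|_\infty\le d(v,v')$, and
Lemma~\ref{lem:shapley} gives $\sum_w|g_w(v)-g_w(v')|\le(\ln n+2)d(v,v')$.
Otherwise this sum is at most $\theta(v)+\theta(v')\le2J(v,v')$. Apply
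Lemma~\ref{lem:coarea} to each $g_w$, using Lemma~\ref{lem:hose}(a), and sum
over $w$:
\begin{equation}\label{eq:light}
 \sum_vb_v\sigma(v)\le\sum_{vv'\in E}u(vv')\bigl((\ln n+2)d(v,v')+2J(v,v')\bigr).
\end{equation}

\smallskip\noindent\emph{The bound for $\theta-\sigma$.}
If $\sigma(v)<\theta(v)$, then the class of $v$ has weight at least $k$ within
distance $\sigma(v)$ of $v$. So $\sum_wh_w(v)\ge\theta(v)-\sigma(v)$ for all
$v$.

The nodes $w$ with $h_w(v)>0$ lie in $B^\circ(v,\rho(v))$, and so have total
weight less than $\lambda k$. It follows that
$\sum_wh_w(v)\le\lambda\theta(v)$. It also follows that
$\sum_w|h_w(v)-h_w(v')|$ is at most $2\lambda d(v,v')$ if $v,v'$ are in one
class, and at most $2\lambda J(v,v')$ otherwise.

The support of $h_w$ lies in $B^\circ(w,\rho(w))$. By Lemma~\ref{lem:hose}(b),
each of its subsets $S$ has $b(S)\le\lambda u'(\delta(S))$.
Lemma~\ref{lem:coarea} now gives
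\begin{equation}\label{eq:heavy}
 \sum_vb_v(\theta(v)-\sigma(v))
 \le2\lambda^2\sum_{vv'\in E}u'(vv')\bigl(d(v,v')+J(v,v')\bigr).
\end{equation}

Add~\eqref{eq:light} and~\eqref{eq:heavy}, and take expectations.
By~\eqref{eq:jump}, $d(v,v')\le c(vv')$ and $\cost(u')\le5\cost(u)$,
\[ e^{-\eta}\sum_vb_v\rho(v)
   \le\bigl(\ln n+(2+10\lambda^2)(1+1/\eta)\bigr)\cost(u). \]
Finally, $(2+10\lambda^2)(1+1/\eta)\le24\lambda^2/\eta$. \qed
\end{proof}

The template is built by sampling hubs, as in the rent-or-buy algorithm
of~\cite{GKPR}. We sample more sparsely than that algorithm does, so that
connecting the hubs is a lower-order expense.

\begin{proof}[of Theorem~\ref{thm:constant}]
Put $\lambda=1/\eta=(\ln n)^{1/4}$. Let the set $H$ of \emph{hubs} contain $r$,
and contain each other node $v$ independently with probability
$1-\exp(-b_v/(\lambda k))$. For each $v$, reserve $b_v$ along a shortest path
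to a nearest hub. In addition, reserve $k$ on each edge of a minimum Steiner
tree $T$ for $H$.

Route each pair $i,j$ from $i$ to its hub, through $T$ to the hub of $j$, and
on to $j$. The traffic at $v$ is at most $b_v$ and the total traffic is at most
$k$, so this single-path template is feasible. The reservation costs
$\sum_vb_vd(v,H)+k\,c(T)$.

Let $X$ be exponentially distributed with mean $1$. Then $d(v,H)$ has the same
distribution as $\rho_{\lambda X}(v)$. Indeed, each exceeds $R$ with
probability $\exp(-b(B(v,R))/(\lambda k))$ if $r\notin B(v,R)$, and with
probability $0$ otherwise. Apply Lemma~\ref{lem:radius} with parameter
$\max\{1,\lambda X\}$, whose second moment is at most
$1+2\lambda^2\le3\lambda^2$. This yields
\begin{equation}\label{eq:access}
 \E\sum_vb_vd(v,H)\le e^\eta\bigl(\ln n+72\lambda^2/\eta\bigr)\cost(u).
\end{equation}

To bound $c(T)$, we define for each hub $w\ne r$ a reservation $y_w$ of cost at
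most $\rho_1(w)$. If $r\in B(w,\rho_1(w))$, let $y_w$ be one unit along a
shortest $w$--$r$ path. Otherwise choose weights $0\le\alpha_v\le b_v$,
supported on $B(w,\rho_1(w))$ and summing to $k$, and place $\alpha_v/k$ along
a shortest $w$--$v$ path for each $v$. Set
$y=u'/k+\sum_{w\in H\setminus\{r\}}y_w$.

Let $S\not\ni r$ contain a hub $w$. In the first case $y_w(\delta(S))\ge1$. In
the second, $y_w(\delta(S))\ge1-\alpha(S)/k$, while
$u'(\delta(S))\ge\min\{b(S),k\}\ge\alpha(S)$. Thus $y(\delta(S))\ge1$ for every
cut that separates $H$. The undirected cut relaxation of the Steiner tree
problem has integrality gap at most $2$~\cite{GB}, so $c(T)\le2\cost(y)$. Each
$w\ne r$ is a hub with probability at most $b_w/(\lambda k)$. Hence, by
Lemma~\ref{lem:radius},
\begin{align*}
 k\,\E c(T)&\le10\cost(u)+\frac2\lambda\sum_wb_w\rho_1(w)\\
 &\le\Bigl(10+\frac{2e^\eta}\lambda(\ln n+24/\eta)\Bigr)\cost(u).
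\end{align*}
With our choice of $\lambda$ and $\eta$, this bound and~\eqref{eq:access} sum
to $(\ln n+O((\ln n)^{3/4}))\cost(u)$. Some outcome costs no more than the
expectation. \qed
\end{proof}

\section{Multipath routing vs.\ single-path routing}\label{sec:spr}

Every instance has $\opt{SPR}=O(\log n)\opt{MPR}$, by Gupta's bound. We show
that this is attained with one sink and a simplex of demands. The networks are
the diamond graphs, familiar from online Steiner tree lower bounds~\cite{IW}.
The argument compares a fractional reservation with nested Steiner trees, as
does the analysis of the tree heuristic for survivable network design by
Goemans and Bertsimas~\cite{GB}.

\begin{theorem}\label{thm:diamond}
For infinitely many $n$, there is a single-sink instance on a series-parallel
graph with $n$ nodes and unit costs for which
$\opt{SPR}\ge\frac1{12}\log_2n\cdot\opt{MPR}$.
\end{theorem}
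\begin{proof}
Let $G_0$ be a single edge, one of whose ends is $r$. Obtain $G_{i+1}$ from
$G_i$ by replacing each edge with two parallel paths of length two. Then $G_i$
has $4^i$ edges, and its node set $V_i$ has size $2+\frac23(4^i-1)$.

The network is $G_h$. For each $i\le h$, it arises from $G_i$ by replacing
every edge with a copy of $G_{h-i}$. The two ends of such a copy are at
distance $2^{h-i}$, and are joined within it by $2^{h-i}$ edge-disjoint paths.
For $v\ne r$, let $\mu_v=2^{h-i}$, where $i$ is least with $v\in V_i$. Take
\[ \Po=\Bigl\{D\ge0:\sum_{v\ne r}D_v/\mu_v\le1\Bigr\}. \]

Expanding a $v$--$r$ path of $G_i$ gives $\mu_v$ edge-disjoint $v$--$r$ paths
in $G_h$. Let $f_v$ be uniform on these paths. Then $f_v(e)\le1/\mu_v$, so unit
capacities suffice, and $\opt{MPR}\le4^h$.

Now let $u$ support a single-path template, and put
$E_i=\{e:u(e)\ge2^{h-i}\}$. The path of $v$ has capacity at least $\mu_v$
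throughout, so $E_i$ connects all of $V_i$ to $r$. Doubling a tree in $E_i$
gives a closed walk through $V_i$ of length at most $2|E_i|$. Distinct nodes of
$V_i$ are at distance at least $2^{h-i}$, and therefore
\[ |E_i|\ge\tfrac12|V_i|\,2^{h-i}\ge\tfrac13\,4^i\,2^{h-i}. \]
Summing a geometric series shows that
$u(e)\ge\frac12\sum_{i:e\in E_i}2^{h-i}$. Hence
\[ \cost(u)\ge\frac12\sum_{i=0}^h2^{h-i}|E_i|\ge\frac{h+1}6\,4^h . \]
Since $n\le4^{h+1}$, the theorem follows. \qed
\end{proof}

The proof uses only demands with one active terminal. It therefore applies
unchanged to any number of single-path templates, and so the templates in
Theorem~\ref{thm:upper} must in general be fractional.

\section{Conclusions}

For single-sink and asymmetric hose polytopes, we have determined how the cost
of a robust network depends on the number of templates. To guarantee a factor
$\gamma$ of the dynamic optimum, for $\gamma$ above an absolute constant, one
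needs $n/2^{\Theta(\gamma)}$ bits of information about the demand, up to an
additive constant, and this many suffice.

Two questions remain. We have not found the exact leading constant for the
asymmetric hose model. Is it $2/(3\ln2)$, as given by cubic expanders, or can
another family come closer to $1$? Also, for arbitrary polytopes,
Theorem~\ref{thm:lower} and Gupta's bound give a gap of $\Theta(\log n)$ when
$\ln K\le n^{1-\epsilon}$, but Theorem~\ref{thm:upper} does not apply. How many
templates does a constant gap require in that generality?

\begin{thebibliography}{99}

\bibitem{ABL} Y.~Al-Najjar, W.~Ben-Ameur, and J.~Leguay. On the approximability
of robust network design. \emph{Theoret. Comput. Sci.}, 2021. arXiv:2009.12291.

\bibitem{BA} W.~Ben-Ameur. Between fully dynamic routing and robust stable
routing. In \emph{Proc. DRCN}, 2007.

\bibitem{BK} W.~Ben-Ameur and H.~Kerivin. New economical virtual private
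networks. \emph{Commun. ACM}, 46(6):69--73, 2003.

\bibitem{BC} D.~Bertsimas and C.~Caramanis. Finite adaptability in multistage
linear optimization. \emph{IEEE Trans. Automat. Control}, 55, 2010.

\bibitem{CKR} G.~Calinescu, H.~Karloff, and Y.~Rabani. Approximation algorithms
for the 0-extension problem. In \emph{Proc. SODA}, 2001.

\bibitem{CSOS} C.~Chekuri, F.~B. Shepherd, G.~Oriolo, and M.~G. Scutell\`a.
Hardness of robust network design. \emph{Networks}, 50(1):50--54, 2007.

\bibitem{EG} O.~El Housni and V.~Goyal. Piecewise static policies for two-stage
adjustable robust linear optimization. \emph{Math. Program.}, 169:649--665,
2018.

\bibitem{EMMZ} A.~Epasto, M.~Mahdian, V.~Mirrokni, and M.~Zampetakis. Optimal
approximation--smoothness tradeoffs for soft-max functions. In \emph{Proc.
NeurIPS}, 2020.

\bibitem{FRT} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on
approximating arbitrary metrics by tree metrics. \emph{J. Comput. System Sci.},
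69:485--497, 2004.

\bibitem{GB} M.~X. Goemans and D.~J. Bertsimas. Survivable networks, linear
programming relaxations and the parsimonious property. \emph{Math. Program.},
60:145--166, 1993.

\bibitem{GHRS} G.~Goranci, M.~Henzinger, H.~R\"acke, and A.~R. Sricharan.
Single electrical routing is an optimal oblivious routing. arXiv:2612.36280,
2026.

\bibitem{GOS} N.~Goyal, N.~Olver, and F.~B. Shepherd. Dynamic vs.\ oblivious
routing in network design. \emph{Algorithmica}, 61, 2011. arXiv:1309.4140.

\bibitem{GKPR} A.~Gupta, A.~Kumar, M.~P\'al, and T.~Roughgarden. Approximation
via cost sharing: simpler and better approximation algorithms for network
design. \emph{J. ACM}, 54(3), 2007.

\bibitem{GNS} O.~Gurel-Gurevich, A.~Nachmias, and S.~Sachdeva. A tight bound on
localization of electrical flows. Preprint, 2026.

\bibitem{HKL} M.~T. Hajiaghayi, R.~Kleinberg, and T.~Leighton. Semi-oblivious
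routing: lower bounds. In \emph{Proc. SODA}, 2007.

\bibitem{HLW} S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their
applications. \emph{Bull. Amer. Math. Soc.}, 43(4):439--561, 2006.

\bibitem{IW} M.~Imase and B.~M. Waxman. Dynamic Steiner tree problem.
\emph{SIAM J. Discrete Math.}, 4:369--384, 1991.

\bibitem{LO} S.~C. Littlechild and G.~Owen. A simple expression for the Shapley
value in a special case. \emph{Management Sci.}, 20:370--372, 1973.

\bibitem{Mad} A.~M\k{a}dry. Fast approximation algorithms for cut-based
problems in undirected graphs. In \emph{Proc. FOCS}, 2010.

\bibitem{Scu} M.~G. Scutell\`a. On improving optimal oblivious routing.
\emph{Oper. Res. Lett.}, 37:197--200, 2009.

\end{thebibliography}
\end{document}
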